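# Rigidity of Gauge Invariant Degeneracies for Central Potentials on the 2D Noncommutative Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charged particle on the noncommutative plane in a constant magnetic field $B$ and a general confining central potential, for all $B\theta<\hbar$. The spectrum and degeneracies of the harmonic potential are known, and we prove that they characterize it. First, we obtain a sharp inequality, independent of the potential, between the lowest levels of opposite angular momenta. Equality holds only for the oscillator, which is therefore determined by three energy levels. Second, we prove a noncommutative Bertrand theorem. For an attractive potential (with a mild growth condition if $B=0$), suppose that the spectra along one arithmetic progression of positive angular momenta are nested and lose boundedly many levels at each step. Then the potential is harmonic and $\theta$ takes one of the resonant values. Attractiveness can be dropped if the negative angular momenta also follow the oscillator's degeneracy pattern. At $B\theta=\hbar$ every central potential is infinitely degenerate, so this value must be excluded.

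## 1. Introduction

Noncommuting position operators were proposed by Snyder [1] as a short-distance cutoff, and they returned to prominence through string theory [2]. Their simplest setting is a single particle on a plane with $[\hat X,\hat Y]=i\theta$.

The best understood model on this plane is the oscillator in a magnetic field, solved by Nair and Polychronakos [3]. Kijanka and Kosiński [4] determined the values of $\theta$ at which it is degenerate for $B=0$. Gauge invariant spectra were derived from the representations of the group $G_{NC}$ in [5]. Within that framework, Rusli, Nurisya, Zainuddin, Umar and Jellal [6] gave degeneracy conditions for $0\le B\theta\le\hbar$ and listed the resulting coincidences between angular momentum sectors.

Less is known for other central potentials. Perturbative spectra were computed in [7, 8]. Bellucci, Nersessian and Sochichiu [8] identified two phases separated by $B\theta=\hbar$, and Falomir et al. [9] reduced the eigenvalue problem in each phase to a three-term recursion. Scholtz et al. [10] solved the circular well and found that noncommutativity breaks time reversal symmetry.

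These works do not decide whether the degeneracies of [4, 6] can occur for any other potential. In classical mechanics such a question is answered by Bertrand's theorem [11], and commutative quantum analogues under algebraic assumptions are discussed in [12, 13]. We answer it on the noncommutative plane from spectral data, with no ansatz for the potential or for a symmetry operator. We also prove that three levels already single out the oscillator. Our inequality is in the spirit of commutative bounds such as [14, 15], but it has no nontrivial counterpart at $\theta=0$. The use of complex angular momentum goes back to Regge [16]. To our knowledge, Theorems 1 and 3 are new.

The paper is organized as follows. Section 2 recalls the reduction to Jacobi matrices and the oscillator spectrum. Section 3 proves the inequality and Section 4 the Bertrand theorem. Sections 5 and 6 apply them without and with magnetic field. Section 7 concludes.

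## 2. Energy spectrum on noncommutative plane

We absorb the charge in $B$ and take $\theta>0$. The nonzero commutators and the Hamiltonian are
$$[\hat X,\hat Y]=i\theta,\qquad [\hat\Pi_x,\hat\Pi_y]=i\hbar B,\qquad [\hat X,\hat\Pi_x]=[\hat Y,\hat\Pi_y]=i\hbar ,$$
$$\hat H=\frac{\hat\Pi_x^2+\hat\Pi_y^2}{2m}+V(\hat R^2),\qquad \hat R^2=\hat X^2+\hat Y^2 .\tag{2.1}$$
Put
$$\beta=B\theta/\hbar,\qquad \tau=1-\beta,\qquad t=\sqrt\tau .$$
Except in Section 6.1 we assume $\tau>0$. Negative $B$ is allowed.

Following [8], define
$$\hat a=\frac{\hat X+i\hat Y}{\sqrt{2\theta}},\qquad \hat P=\frac i\hbar\sqrt{\frac\theta2}\,(\hat\Pi_x+i\hat\Pi_y),\qquad \hat b^\dagger=\frac{\hat a-\hat P}{t}.$$
Then $\hat a$ and $\hat b$ are independent annihilation operators. By the Stone–von Neumann theorem, all the gauges of [5] are unitarily equivalent to their Fock representation, so our statements are gauge invariant.

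With $\hat N=\hat a^\dagger\hat a$ we have $\hat R^2=\theta(2\hat N+1)$ and $\hat L_z=\hbar(\hat b^\dagger\hat b-\hat N)$. Unless stated otherwise, energies are in units of $\hbar^2/(m\theta)$. Then
$$\hat H=\hat P^\dagger\hat P+v_{\hat N},\qquad v_n=\frac\beta2+\frac{m\theta}{\hbar^2}V\big(\theta(2n+1)\big).\tag{2.2}$$
Only the sequence $v_n$ enters, and we identify $V$ with it. We always assume that $V$ is *confining*, meaning $v_n\to\infty$. We call $V$ *harmonic* if $v_n=g^2n+\text{const}$ with $g>0$. For $V=\frac12m\omega^2R^2$ one has $g=m\omega\theta/\hbar$.

### 2.1 Angular momentum sectors

The sector $L_z=\hbar l$ has the basis $|n,n+l\rangle$, $n\ge\max(0,-l)$. On it $\hat H$ is the Jacobi matrix
$$(J_lu)_n=(W_n+\tau l)u_n-t\sqrt{(n+1)(n+1+l)}\,u_{n+1}-t\sqrt{n(n+l)}\,u_{n-1},\tag{2.3}$$
where $W_n=(1+\tau)n+\tau+v_n$. We also use (2.3) for real $l\ge0$, and we write $K_l=J_l-\tau l$.

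By Carleman's criterion [17], $J_l$ is essentially self-adjoint on finitely supported sequences. Since $J_l\ge v_{\hat N}$, its spectrum $\sigma_l$ is discrete. It is simple, because an eigenvector is fixed by its first component. We write it as $E_{0,l}<E_{1,l}<\cdots$. Four elementary facts will be needed.

**(F1)** For $l,l'\ge0$ we have $\|K_l-K_{l'}\|\le t|l-l'|$, since the $l$-derivative of each off-diagonal entry is at most $t/2$ in modulus. Hence $|E_{k,l}-E_{k,l'}|\le\kappa|l-l'|$, with $\kappa=t+\tau$.

**(F2)** $E_{0,l}\to\infty$ as $l\to+\infty$. Indeed, for real $u$,
$$\langle u,J_lu\rangle=\sum_n\big(t\sqrt{n+1+l}\,u_n-\sqrt{n+1}\,u_{n+1}\big)^2+\sum_nv_nu_n^2 .$$
If $\|u\|=1$ and this is at most $A$, then $\sum_{n\le n_A}u_n^2\ge\frac12$ for some $n_A$ independent of $l$. The triangle inequality gives $t\sqrt{l/2}\le\sqrt{A-\min v}+\sqrt{n_A+1}$, which bounds $l$.

**(F3)** $J_0\ge(1-t)^2\hat N+v_{\hat N}-t$. This follows from $2|u_nu_{n+1}|\le u_n^2+u_{n+1}^2$.

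**(F4)** For an integer $l\ge1$, shifting the index by $l$ turns $J_{-l}$ into $J_l+\beta l+\operatorname{diag}(v_{n+l}-v_n)$.

### 2.2 The harmonic potential

Let $V$ be harmonic, and define $z\in(0,1)$ by $t(z+1/z)=1+\tau+g^2$. Set
$$\hat A_+=\frac{\hat b-z\hat a^\dagger}{\sqrt{1-z^2}},\quad \hat A_-=\frac{\hat a-z\hat b^\dagger}{\sqrt{1-z^2}},\quad \lambda_+=\tau-tz,\quad \lambda_-=\frac tz-\tau .$$
Expanding the products gives $\hat H=\lambda_+\hat A_+^\dagger\hat A_++\lambda_-\hat A_-^\dagger\hat A_-+E_{0,0}$ and $\hat L_z=\hbar(\hat A_+^\dagger\hat A_+-\hat A_-^\dagger\hat A_-)$. This is the known spectrum [3, 6, 8]:
$$E_{k,\pm l}=E_{0,0}+k(\lambda_++\lambda_-)+l\lambda_\pm,\qquad l\ge0.\tag{2.4}$$
The quanta $\lambda_\pm$ are positive and satisfy
$$\lambda_--\lambda_+=\beta+g^2,\qquad \lambda_+\lambda_-=\tau g^2,\qquad (\tau-\lambda_+)(\tau+\lambda_-)=\tau .\tag{2.5}$$

Degenerate levels exist exactly when $\lambda_+/\lambda_-=q/p$ with positive integers $p,q$. In that case, with $r=p+q$,
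$$E_{k,l+r}=E_{k+q,l},\qquad E_{k,-l-r}=E_{k+p,-l}\qquad(k,l\ge0).\tag{2.6}$$
These are the two families of coincidences listed in [6].

## 3. Lowest levels of opposite angular momenta

The last relation in (2.5) does not contain the oscillator frequency. It reads $\lambda_+=\Phi(\lambda_-)$, where
$$\Phi(\lambda)=\tau-\frac{\tau}{\tau+\lambda},\qquad\lambda>-\tau .$$
For a general potential it becomes an inequality.

**Theorem 1.** *Let $B\theta<\hbar$, let $V$ be confining, and let $l\ge1$ be an integer. Suppose that $E\in\mathbb R$ and $\lambda>-\tau$ satisfy*
$$E_{0,-j}\ge E+j\lambda\qquad(j=0,1,\dots,l).\tag{3.1}$$
*Then*
$$E_{0,l}\ge E+l\,\Phi(\lambda).\tag{3.2}$$
*Equality holds if and only if $V$ is harmonic, $E=E_{0,0}$ and $\lambda=\lambda_-$.*

*Proof.* Let $u$ be real and finitely supported, and put $\rho_n=\binom{n+l}{l}$. Define a vector $\psi$ in sector $l$ and vectors $\chi^{(j)}$ in the sectors $-j$, $0\le j\le l$, by
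$$\psi_n=\sqrt{\rho_n}\,u_n,\qquad \chi^{(j)}_n=\sqrt{\tbinom lj\tbinom nj}\;u_n .$$
Vandermonde's identity gives $\sum_j\binom lj\binom nj=\rho_n$ and $\sum_jj\binom lj\binom nj=l\rho_{n-1}$, with $\rho_{-1}=0$. Therefore
$$\sum_j\|\chi^{(j)}\|^2=\|\psi\|^2,\qquad \sum_jj\|\chi^{(j)}\|^2=l\sum_n\rho_nu_{n+1}^2 .\tag{3.3}$$

Next insert the vectors in (2.3), using $(n+1)\rho_{n+1}=(n+1+l)\rho_n$ and $(n+1-j)\binom{n+1}j=(n+1)\binom nj$. We find
$$\langle\psi,K_l\psi\rangle=\sum_n\rho_n\big[W_nu_n^2-2t(n+1+l)u_nu_{n+1}\big],$$
$$\sum_j\langle\chi^{(j)},K_{-j}\chi^{(j)}\rangle=\sum_n\rho_n\big[W_nu_n^2-2t(n+1)u_nu_{n+1}\big].$$
The potential cancels in the difference, which equals $-2tl\sum_n\rho_nu_nu_{n+1}$.

Put $x=\tau+\lambda>0$. Then $J_l-l\Phi(\lambda)=K_l+l\tau/x$ and $J_{-j}-j\lambda=K_{-j}-jx$. Together with (3.3), this gives the exact identity
$$\langle\psi,(J_l-E-l\Phi(\lambda))\psi\rangle=\sum_{j=0}^l\langle\chi^{(j)},(J_{-j}-E-j\lambda)\chi^{(j)}\rangle+lx\sum_n\rho_n\Big(u_{n+1}-\frac tx u_n\Big)^2 .\tag{3.4}$$
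By (3.1), every term on the right is nonnegative. Every real finitely supported $\psi$ arises from some $u$, so (3.2) follows.

Suppose that equality holds. Approximate the ground state of $J_l$ in the graph norm by finitely supported vectors. The left side of (3.4) tends to zero, and hence so does each square in the last sum. The ground state is therefore proportional to $\sqrt{\rho_n}\,z^n$ with $z=t/x$, and normalizability forces $z<1$. Its eigenvalue equation reads
$$W_n+\tau l-E_{0,l}=t\big[(n+1+l)z+n/z\big].$$
Thus $W_n$ is affine with slope $t(z+1/z)$. Since $V$ is confining, it is harmonic, and $\lambda=t/z-\tau=\lambda_-$. Then (2.4) gives $E=E_{0,0}$. The converse follows from (2.4) and (2.5). ∎

The case $l=1$ needs no hypothesis on the levels. Let $\Delta_\pm=E_{0,\pm1}-E_{0,0}$.

**Corollary 2.** *For $B\theta<\hbar$, every confining central potential satisfies $(\tau-\Delta_+)(\tau+\Delta_-)\le\tau$. In physical units,*
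$$\Delta_--\Delta_+-\frac{\hbar B}{m}\;\le\;\frac{m\theta\,\Delta_+\Delta_-}{\hbar(\hbar-B\theta)} .\tag{3.5}$$
*Equality holds if and only if $V$ is harmonic. In particular, for given $m,B,\theta$, a potential that shares the three levels $E_{0,-1},E_{0,0},E_{0,1}$ with an oscillator is that oscillator.*

*Proof.* The ground state of $K_{-1}$ can be chosen positive. The matrix $K_0$ has the same diagonal, and its off-diagonal entries are more negative by a bounded amount. Using that state as a trial vector for $K_0$ gives $E_{0,0}<E_{0,-1}+\tau$, that is, $\Delta_->-\tau$. Now apply Theorem 1 with $l=1$, $E=E_{0,0}$ and $\lambda=\Delta_-$. In the case of equality, $\Delta_+\Delta_-=\tau g^2$ fixes the frequency and $E_{0,0}$ fixes the additive constant. ∎

At $\theta=0$, Larmor's theorem gives $\Delta_--\Delta_+=\hbar B/m$ for every central potential, so equality carries no information. For $\theta>0$, the left side of (3.5) measures the violation of Larmor's theorem. By (F4) it is nonnegative when $V$ is nondecreasing, and only the oscillator attains the upper bound.

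## 4. Degeneracies for central potentials

If $B=0$, we assume in this section that $v_n\ge c_0n^\delta-C$ for some $c_0,\delta>0$. No growth rate is needed if $B\ne0$. In both cases (F3) and the min-max principle give an integer $d$ with
$$\operatorname{tr}e^{-sJ_0}\le Cs^{-d}\qquad(0<s\le1).\tag{4.1}$$

Our degeneracy hypothesis is much weaker than (2.6). It involves a single chain of sectors and does not prescribe which levels coincide.

**(D)** There are integers $l_0\ge0$ and $r\ge1$ such that $\sigma_{l_0}\supset\sigma_{l_0+r}\supset\sigma_{l_0+2r}\supset\cdots$, and the number of levels lost at each step is bounded.

The boundedness is automatic if $B\neq0$ or if $\delta\ge1$, because then (4.1) holds with $d=1$. Indeed, by (F1) the number lost is
$$\lim_{s\to0}\big(\operatorname{tr}e^{-sJ_l}-\operatorname{tr}e^{-sJ_{l+r}}\big)\le\limsup_{s\to0}\;s\kappa r\,e^{s\kappa l}\operatorname{tr}e^{-sJ_0}\le C\kappa r .$$

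**Theorem 3.** *Let $B\theta<\hbar$. Assume (D) and any one of the following conditions:*

- *(a) $V$ is nondecreasing;*
- *(b) $E_{0,-l}\ge E_{0,0}$ for all $l\ge1$;*
- *(c) for all large $l$, $\sigma_{-l-r}$ is obtained from $\sigma_{-l}$ by removing one or more of its lowest levels.*

*Then $V$ is harmonic and $\lambda_+/\lambda_-$ is rational. Conversely, such an oscillator satisfies (D), (a), (b) and (c).*

In particular, the relations (2.6), even if assumed only for large $l$, force $V$ to be harmonic with no assumption on its shape.

The converse is immediate from (2.4) and (2.6). For the direct statement we use two classical facts.

- *Carlson's theorem* [18, §5.8]: an entire function bounded by $Ce^{\varrho|\zeta|}$, with $\varrho<\pi/r$, that vanishes on $l_0+r\mathbb N$ is identically zero.
- *Uniqueness of Dirichlet series:* let the $e_i$ be distinct, with $\operatorname{Re}e_i\to\infty$. If $\sum a_ie^{-se_i}$ converges absolutely and vanishes for all $s>0$, then all $a_i$ vanish.

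### 4.1 Complex angular momentum

Put $c_n(\zeta)=\tau(n+1)(n+1+\zeta)$. Let $M_n(\zeta)$ be the $n\times n$ tridiagonal matrix, indexed from $0$, with diagonal $W_i+\tau\zeta$, superdiagonal $-1$ and subdiagonal $-c_i(\zeta)$.

**Lemma 4.** *For each $s>0$ there is an entire function $Z(s,\zeta)$ of $\zeta$ such that $Z(s,l)=\operatorname{tr}e^{-sJ_l}$ for real $l\ge0$,*
$$|Z(s,\zeta)|\le e^{\kappa s|\zeta|}Z(s,0),\tag{4.2}$$
*and, for integers $l\geq1$,*
$$Z(s,-l)=\operatorname{tr}e^{-sJ_{-l}}+\operatorname{tr}e^{-sM_l(-l)} .\tag{4.3}$$

*Proof.* Let $w=(n_0,\dots,n_j=n_0)$, $j\ge0$, run over closed nearest-neighbour walks on $\mathbb N$. Let $k_n(w)$ be the number of steps $n\to n+1$. Let $I_w(s)>0$ be the integral of $\exp(-\sum_is_iW_{n_i})$ over $s_i\ge0$, $\sum_i s_i=s$. Define
$$\Theta(s,\zeta)=\sum_wI_w(s)\prod_nc_n(\zeta)^{k_n(w)} .\tag{4.4}$$

Let $l\ge0$. A closed walk crosses each edge equally often in both directions. Hence the Dyson expansion about the diagonal shows that the heat trace of a finite truncation of $K_l$ is the sum (4.4) restricted to that truncation. All terms are positive, and the eigenvalues of the truncations decrease to those of $K_l$. Monotone convergence and (F1) give
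$$\Theta(s,l)=\operatorname{tr}e^{-sK_l}\le e^{stl}\,\Theta(s,0).$$

Since $|c_n(\zeta)|\le c_n(|\zeta|)$, the series (4.4) converges absolutely and locally uniformly on $\mathbb C$. Thus $Z=e^{-s\tau\zeta}\Theta$ is entire and obeys (4.2).

At $\zeta=-l$ we have $c_{l-1}=0$, so only walks contained in $\{n\ge l\}$ or in $\{n<l\}$ contribute. By the same expansion, they give the two terms of (4.3). ∎

### 4.2 The trajectories are parallel lines

**Proposition 5.** *Under (D) there are $\alpha>0$ and real numbers $y_1,\dots,y_\nu$ such that*
$$\sigma_0=\bigcup_i(y_i+\alpha r\mathbb N),\qquad \sigma_l=\sigma_0+\alpha l\quad(l\ge0).\tag{4.5}$$
*Moreover, for every integer $l\ge1$, counting multiplicities,*
$$\sigma_0-\alpha l=\sigma_{-l}\uplus\operatorname{spec}M_l(-l).\tag{4.6}$$

*Proof.* **Step 1: the lost levels are the roots of a fixed polynomial.** For $l\in l_0+r\mathbb N$, let $D_l=\sigma_l\setminus\sigma_{l+r}$ and $\pi_j(l)=\sum_{e\in D_l}e^j$. Put $G(s,\zeta)=Z(s,\zeta)-Z(s,\zeta+r)$. For these $l$,
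$$G(s,l)=\sum_{e\in D_l}e^{-se}=\sum_{j\ge0}\frac{(-s)^j}{j!}\pi_j(l).$$

Apply Cauchy's estimate on circles of radius $1/s$. By (4.1) and (4.2), $\partial_\zeta^nG=O(s^{n-d})$ as $s\to0$, uniformly for $\zeta$ in bounded sets. So the $n$-th difference of $G(s,l)$ with step $r$ is $O(s^{n-d})$. Comparing powers of $s$, the $n$-th difference of $\pi_j$ vanishes for $n>j+d$. Hence $\pi_j$ is a polynomial in $l$ of degree at most $j+d$.

The polynomial $\pi_0$ is bounded, so it is a constant $\nu$, and $\nu\ge1$ by (F2). By Newton's identities, $D_l$ is the set of roots of
$$\Lambda(l,E)=E^\nu+\Lambda_1(l)E^{\nu-1}+\dots+\Lambda_\nu(l),$$
where the $\Lambda_i$ are real polynomials. For every $j\ge1$, each $e\in D_l$ satisfies $|e|\le\pi_{2j}(l)^{1/2j}=O(l^{1+d/2j})$. Taking $j$ large gives $\deg\Lambda_i\le i$. The roots $e_i(\zeta)$ of $\Lambda(\zeta,\cdot)$ are therefore $O(1+|\zeta|)$ on all of $\mathbb C$.

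**Step 2: extension to real $l$.** The function $G(s,\zeta)-\sum_ie^{-se_i(\zeta)}$ is entire in $\zeta$, has exponential type $O(s)$, and vanishes on $l_0+r\mathbb N$. For small $s$ it is zero by Carlson's theorem. For real $\zeta\ge0$ this extends to all $s>0$ by analyticity in $s$. Uniqueness of Dirichlet series gives
$$\sigma_l=\sigma_{l+r}\uplus\{e_1(l),\dots,e_\nu(l)\}\qquad\text{for all real }l\ge0 .\tag{4.7}$$

**Step 3: the roots are linear.** By (4.7), the roots are the eigenvalues $E_{k,l}$ with $k$ in some set $I$ of $\nu$ indices. Roots and eigenvalues are continuous in $l$, and the eigenvalues are simple. Hence $I$ does not depend on $l$.

We have $0\in I$, since otherwise $E_{0,l+r}=E_{0,l}$ for all $l$, contradicting (F2). Therefore (4.7) and (F1) give
$$E_{k+1,l}\le E_{k,l+r}\le E_{k,l}+\kappa r .$$
So the roots stay within a bounded distance of one another for $l\ge0$. Their mean is $-\Lambda_1(l)/\nu=\alpha l+\text{const}$.

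The coefficients of $\Lambda(l,\alpha l+y)$, as a polynomial in $y$, are thus polynomials in $l$ that are bounded on $[0,\infty)$. They are constant, and so $e_i(l)=\alpha l+y_i$. By (F2), $\alpha>0$, and every level is lost after finitely many iterations of (4.7). This proves (4.5).

It follows that $Z(s,\zeta)=e^{-s\alpha\zeta}Z(s,0)$ for $\zeta\ge0$, and hence for all complex $\zeta$. Setting $\zeta=-l$ and using (4.3) gives (4.6). ∎

### 4.3 Recovering the potential

We now finish the proof of Theorem 3. Put $\mu=\tau-\alpha$.

**Condition (a) implies (b).** Theorem 1 with $E=\min v$ and $\lambda=0$ gives $E_{0,l}\ge\min v-\beta l$ for all $l\geq1$. By (4.5), $\alpha+\beta\ge0$. Then (F4) gives
$$E_{0,-l}\ge E_{0,l}+\beta l=E_{0,0}+(\alpha+\beta)l\ge E_{0,0}.$$

**Condition (b).** For $l\ge1$, the number $E_{0,0}-\alpha l$ lies below $\sigma_{-l}$. By (4.6) it is an eigenvalue of $M_l(-l)$. So the polynomials
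$$\phi_n(\zeta)=\det\big(M_n(\zeta)-E_{0,0}-\alpha\zeta\big),\qquad\phi_0=1,$$
satisfy $\phi_l(-l)=0$. They obey the recursion
$$\phi_{n+1}=(W_n-E_{0,0}+\mu\zeta)\,\phi_n-\tau n(n+\zeta)\,\phi_{n-1}.\tag{4.8}$$

At $\zeta=-l$ and $n=l$ the last term vanishes. Hence $\phi_n(-l)=0$ for all $n\ge l$. Also, $\phi_n$ has degree at most $n$, and its coefficient of $\zeta^n$ is $\mu^n$. Therefore
$$\phi_n(\zeta)=\mu^n(\zeta+1)(\zeta+2)\cdots(\zeta+n).$$
The case $n=1$ of (4.8) shows that $\mu\ne0$. Substituting in (4.8) now yields
$$W_n=E_{0,0}+\mu(n+1)+\tau n/\mu .$$
So $v_n$ is affine and, being confining, harmonic.

**Condition (c).** We first identify the two parts of (4.6). Let $\mathcal Y=\bigcup_i(y_i+\alpha r\mathbb Z)$. Above $\max_iy_i$, the set $\sigma_0-\alpha l$ coincides with $\mathcal Y-\alpha l$, which depends only on $l$ modulo $r$.

Fix a large $l$. By (4.6), $\sigma_{-l}$ contains all sufficiently high points of $\mathcal Y-\alpha l$. By (c), $\sigma_{-l-rj}$ is the part of $\sigma_{-l}$ above a threshold that tends to infinity with $j$. For large $j$ it is therefore a final segment of $\sigma_0-\alpha(l+rj)$. Applying this to $r$ consecutive values of $l$, we obtain for all large $l$
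$$\operatorname{spec}M_l(-l)=\{E_{k,0}-\alpha l:k<l\},\qquad \sigma_{-l}=\{E_{k,0}-\alpha l:k\ge l\}.\tag{4.9}$$

The traces of $M_l(-l)+\tau l$ and of its square then give
$$\sum_{n<l}W_n=\sum_{k<l}(E_{k,0}+\mu l),\qquad \sum_{n<l}W_n^2-\frac\tau3\,l(l^2-1)=\sum_{k<l}(E_{k,0}+\mu l)^2 .$$
Put $x_n=W_n-\mu(2n+1)$. The first identity says that $\sum_{n<l}x_n=\sum_{k<l}E_{k,0}$, so $x_n=E_{n,0}$ for large $n$. The second becomes
$$2\mu\sum_{n<l}(2n+1-l)x_n-\frac{\tau-\mu^2}{3}\,l(l^2-1)=\sum_{n<l}\big(E_{n,0}^2-x_n^2\big).$$
The right side is constant for large $l$. The second difference in $l$ gives $\mu(x_{l+1}-x_l)=\tau-\mu^2$. Hence $\mu\ne0$, and for large $n$ the sequence $v_n$ agrees with a harmonic sequence $v_n^*$.

Let $J_l^*$, $E_{0,0}^*$ and $\lambda_\pm$ refer to $v^*$. For large $l$ we have $J_{-l}=J_{-l}^*$. Comparing (4.9) with (2.4) for two consecutive values of $l$ gives $\alpha=\lambda_+$ and $E_{k,0}=E_{0,0}^*+k(\lambda_++\lambda_-)$ for large $k$. By (4.6), for every $n\ge0$ all sufficiently high eigenvalues of $J_{-n}$ are eigenvalues of $J_{-n}^*$.

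Suppose that $v\ne v^*$, and take the largest $n$ with $v_n\ne v_n^*$. The matrices $J_{-n}$ and $J_{-n}^*$ differ only in their first diagonal entry. Eigenvectors $u,u^*$ for a common eigenvalue satisfy
$$0=\langle u^*,(J_{-n}-J_{-n}^*)u\rangle=(v_n-v_n^*)\,u_n^*u_n .$$
This is impossible, because the first component of an eigenvector of a Jacobi matrix is nonzero. Hence $v=v^*$.

In all cases $V$ is harmonic. By (2.4), condition (D) then requires $r\lambda_+$ to be an integer multiple of $\lambda_++\lambda_-$, so $\lambda_+/\lambda_-$ is rational. Theorem 3 is proved. ∎

## 5. Without magnetic field

### 5.1 Case I: $B\theta=0$

When both gaps are positive, (3.5) reads, in physical units,
$$\theta\ge\frac{\hbar^2}{m}\left(\frac1{\Delta_+}-\frac1{\Delta_-}\right).\tag{5.1}$$
Three levels thus bound $\theta$ from below, whatever the confining central potential is. The bound is attained only by the oscillator.

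By (2.5), the ratio $\lambda_+/\lambda_-$ equals $q/p$ exactly when
$$\theta=\frac{\hbar}{m\omega}\,c_{p,q},\qquad c_{p,q}=\frac{p-q}{\sqrt{pq}},\qquad p>q .$$
These are the values found in [4, 6]. Theorem 3 shows that the list remains complete for the degeneracy (D) when the oscillator is replaced by an arbitrary attractive potential growing at least like a power.

### 5.2 Example

The example in [6] has $\theta=\hbar/(\sqrt2\,m\omega)$. Its gaps are $\Delta_+=\hbar^2/(2m\theta)$ and $\Delta_-=\hbar^2/(m\theta)$. By Corollary 2, any confining central potential with these two gaps is this oscillator, up to an additive constant. The two gaps therefore force the entire degeneracy table given there.

By contrast, take $V\propto R^\eta$ with $\eta>0$, $\eta\ne2$, and a positive coefficient. Then (3.5) is strict and (D) fails for every $\theta>0$.

## 6. With magnetic field

### 6.1 Case II: $B\theta=\hbar$

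In the symmetric gauge used in [6] one now has $\hat P=\hat a$, so $\hat H=\hat N+v_{\hat N}$, as in [8]. Equation (2.3) with $t=0$ gives $\sigma_l=\{n+v_n:n\ge0\}$ for every $l\ge0$. All levels are infinitely degenerate, and (D) holds with $r=1$ for every central potential. This value of $B\theta$ must therefore be excluded from Theorem 3.

### 6.2 Case III: $B\theta<\hbar$, $B\ne0$

Here Theorem 3 takes its simplest form. For any nondecreasing confining potential, the inclusions $\sigma_{l_0}\supset\sigma_{l_0+r}\supset\cdots$ alone imply that the potential is a resonant oscillator.

To locate the resonances, write $B=fm\omega$ and $\theta=g\hbar/(m\omega)$, as in [6]. Then $\beta=fg$, and (2.5) shows that $\lambda_+/\lambda_-=q/p$ if and only if
$$\frac{f+g}{\sqrt{1-fg}}=c_{p,q}.\tag{6.1}$$
For $f>0$, the left side increases from $f$ to $\infty$ as $g$ runs over $(0,1/f)$. Each coprime pair with $c_{p,q}>f$ therefore gives exactly one value,
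$$\theta=\frac{\hbar}{2m\omega}\Big[c_{p,q}\sqrt{4+(4+c_{p,q}^2)f^2}-(2+c_{p,q}^2)f\Big].\tag{6.2}$$
The multiplicity of the level $E_{0,0}+j\lambda_+/q$ is the number of nonnegative integer solutions of $qn_++pn_-=j$.

### 6.3 Example

Take $f=\frac12$ and $p:q=2:1$. Then (6.2) gives $g=(\sqrt{41}-5)/8$, and $E_{0,2}=E_{0,-1}$. This degenerate point has irrational $g$. It is absent from the list in [6], where $f$ and $g$ are required to be rational.

## 7. Conclusions

For $B\theta<\hbar$, the gauge invariant spectrum of the noncommutative oscillator is rigid among central potentials in two ways. The relation between its two quanta is the equality case of an inequality valid for every confining central potential, so three levels determine it. Its degeneracies also characterize it. One nested chain of sectors suffices for attractive potentials, and the two families (2.6) suffice with no assumption on the shape of the potential.

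Our results do not exclude isolated level crossings for anharmonic potentials, and they do not cover the phase $B\theta>\hbar$. Condition (D) alone already forces parallel linear trajectories, by Proposition 5. Whether it forces a harmonic potential without any of (a), (b), (c) remains open.
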